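\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\codeg}{\operatorname{codeg}}
\newcommand{\mind}{\operatorname{m-index}}

\title{The order of the m-index of the hypersimplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The m-index of an Ehrhart positive lattice polytope is the least
dilation factor that makes its Ehrhart polynomial magic positive.
Konoike asked whether the m-index of the hypersimplex $\Delta_{k,n}$,
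where $2\le k\le n/2$, equals $\lfloor n/2\rfloor-k+2$.
We prove that it lies between $\lceil n/k\rceil-1$ and
$\lceil 64n/k\rceil$, so that it has the order of the codegree,
uniformly in $k$ and $n$. In particular, for each $n$ the proposed
formula fails for all but a bounded number of values of $k$.
The proof rests on a positivity theorem for divided differences with
arbitrary nodes. We also show that a Minkowski sum of coordinate
simplices containing the all-ones vector need not be magic positive,
which disproves a recent conjecture.
\end{abstract}

\maketitle

\section{Introduction}

Let $P\subset\RR^N$ be a lattice polytope of dimension $d$, and let
$L_P(t)=|tP\cap\ZZ^N|$ be its Ehrhart polynomial. The
$h^*$-polynomial of $P$ is defined by
\[
\sum_{t\ge0}L_P(t)z^t=\frac{h^*(P;z)}{(1-z)^{d+1}},
\]
and the \emph{codegree} $\codeg(P)$ is the least positive integer $t$
such that the relative interior of $tP$ contains a lattice point.
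Background on these notions can be found in \cite{BeckRobins}. Write
\[
L_P(t)=\sum_{i=0}^d a_i\,t^i(t+1)^{d-i}.
\]
The $a_i$ are the \emph{magic coefficients} of $P$. In the terminology
of Ferroni and Higashitani \cite[Section~4.5]{FerroniHigashitani},
$P$ is \emph{magic positive} if none of them is negative. A magic
positive polytope is \emph{Ehrhart positive}, that is, $L_P(t)$ has
positive coefficients. By a theorem of Br\"and\'en, its
$h^*$-polynomial is real-rooted; see \cite{Branden} and
\cite[Theorem~4.19]{FerroniHigashitani}.

Konoike \cite{Konoike} proved that every Ehrhart positive polytope has
a magic positive dilate, and that all larger dilates are then magic
positive as well. He accordingly defined
\[
\mind(P)=\min\{c\in\ZZ_{>0}: cP\text{ is magic positive}\}.
\]
This invariant is finite exactly when $P$ is Ehrhart positive, so an
upper bound for it is a quantitative form of Ehrhart positivity.
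Konoike also showed that it is unbounded in each dimension $d\ge3$.

Our main subject is the m-index of the hypersimplex
\[
\Delta_{k,n}=\{x\in[0,1]^n:x_1+\cdots+x_n=k\}.
\]
Since $\Delta_{k,n}$ and $\Delta_{n-k,n}$ are lattice equivalent, we
assume that $1\le k\le n/2$. The dimension is then $n-1$ and the
codegree is $\lceil n/k\rceil$. Ferroni \cite{Ferroni} proved that
hypersimplices are Ehrhart positive, solving a problem of Stanley.
Konoike showed that $\mind(\Delta_{1,n})=n-1$ and that
$\mind(\Delta_{k,n})\le\lfloor n/2\rfloor$ for $k=2,3$. On the basis
of computations he posed the following question, which we have
reindexed.

\begin{Question}[{\cite[Section~5.4]{Konoike}}]\label{q:konoike}
Is $\mind(\Delta_{k,n})=\lfloor n/2\rfloor-k+2$ for $2\le k\le n/2$?
\end{Question}

The closest further result is due to Ohsugi and Tsuchiya
\cite[Theorem~6.1]{OhsugiTsuchiya}. They proved that the section of
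$[-1,1]^n$ by the hyperplane $x_1+\cdots+x_n=0$ is magic positive.
For $n=2k$ this section is a translate of $2\Delta_{k,2k}$, in
agreement with Question~\ref{q:konoike}. We are not aware of any
earlier explicit upper bound for $4\le k<n/2$.

We determine the m-index of every hypersimplex up to an absolute
constant factor.

\begin{Theorem}\label{thm:main}
Let $1\le k\le n/2$. For every integer $c\ge64n/k$, all magic
coefficients of $c\Delta_{k,n}$ are strictly positive. Moreover,
\[
\Bigl\lceil\frac nk\Bigr\rceil-1
\le\mind(\Delta_{k,n})\le
\Bigl\lceil\frac{64n}{k}\Bigr\rceil .
\]
\end{Theorem}

For example, the m-index of $\Delta_{k,3k}$ is bounded, whereas the
formula in Question~\ref{q:konoike} grows linearly with $k$.

\begin{Corollary}\label{cor:konoike}
The answer to Question~\ref{q:konoike} is negative. We have
\[
\mind(\Delta_{k,n})<\lfloor n/2\rfloor-k+2
\]
for $(k,n)=(3,10)$, and for all $(k,n)$ with $256\le k\le n/2-256$.
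\end{Corollary}

\begin{Corollary}\label{cor:real}
For $1\le k\le n/2$ and every integer $c\ge64n/k$, the polynomial
$h^*(c\Delta_{k,n};z)$ is real-rooted.
\end{Corollary}

For comparison, the general theorem of Jochemko \cite{Jochemko} gives
the conclusion of Corollary~\ref{cor:real} for
$c\ge n-\lceil n/k\rceil$. Adiprasito and Zhang \cite{AdiprasitoZhang}
recently proved that $h^*(\Delta_{k,n};z)$ is always unimodal, and that
it is real-rooted if $k=3$ or if $n$ is large in terms of $k$.
We have not optimized the constant $64$, and we do not determine the
exact m-index in general; a candidate is proposed in
Section~\ref{sec:questions}.

Our second result concerns Minkowski sums of coordinate simplices.
They are Ehrhart positive by a theorem of Postnikov \cite{Postnikov},
and Ferroni and Higashitani \cite[Problem~4.23]{FerroniHigashitani}
asked which of them are magic positive. Known examples include
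Pitman--Stanley polytopes with positive parameters
\cite{AvilaFerroniMorales} and weighted preorder polytopes
\cite{LiuLiuYanZhang}; see also \cite{Li}. According to
\cite[Conjecture~6.1]{PreorderFilter}, a Minkowski sum of simplices of
the form $\conv(\{0\}\cup\{e_i:i\in I\})$ should be magic positive
whenever it contains $\mathbf 1=(1,\ldots,1)$. This is false, and for
sums of coordinate simplices even an interior lattice point is not
enough. With indices read cyclically, put
\[
A_d=\sum_{j=1}^{d}\conv(0,e_j,e_{j+1},e_{j+2})\subset\RR^d,
\qquad
B_d=\sum_{j=1}^{d+1}\conv(e_j,e_{j+1},e_{j+2},e_{j+3})\subset\RR^{d+1}.
\]

\begin{Theorem}\label{thm:sums}
The polytope $A_d$ contains $\mathbf 1$, and it is not magic positive
for $d\ge6$. The polytope $B_d$ has codegree one, and it is not magic
positive for $d\ge9$.
\end{Theorem}

To prove Theorem~\ref{thm:main}, we write each magic coefficient as a
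sum of divided differences indexed by subsets, and show that these are
positive for arbitrary nodes. This scheme is due to Ohsugi and Tsuchiya
\cite{OhsugiTsuchiya}, whose decomposition and positivity argument use
the central symmetry of their polytopes. Divided differences also
appear in the proof by Li and Shao \cite{LiShao} that polypositroids
are Ehrhart positive. In the absence of symmetry, we interpret each
term as the value at the origin of a convolution of signed measures,
and compare it with a log-concave density. The comparison uses two
classical probabilistic devices, exponential tilting and the
replacement of factors one at a time; see
\cite[Chapters~XV and~XVI]{Feller}.

Section~\ref{sec:prelim} proves the lower bound and reduces the upper
bound to the positivity of the local terms. Section~\ref{sec:exp}
contains the comparison with sums of exponential random variables, and
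Section~\ref{sec:positivity} derives the positivity theorem from it.
The results stated above are proved in Section~\ref{sec:applications}.

\section{Preliminaries and reduction}\label{sec:prelim}

\subsection{Magic coefficients and the codegree}

The magic coefficients of a $d$-dimensional lattice polytope $P$ have
the generating polynomial
\[
M_P(z):=\sum_{i=0}^da_iz^i=(1-z)^dL_P\Bigl(\frac{z}{1-z}\Bigr).
\]
By Ehrhart--Macdonald reciprocity \cite[Chapter~4]{BeckRobins}, for
every positive integer $t$ the number of lattice points in the relative
interior of $tP$ is $(-1)^dL_P(-t)$. In particular, $a_d$ is the number
of such points in $P$.

\begin{Lemma}\label{lem:lower}
If $c$ is a positive integer and $cP$ is magic positive, then
$c\ge\codeg(P)-1$.
\end{Lemma}

\begin{proof}
For real $t<-1$, each product $t^i(t+1)^{d-i}$ is nonzero and has sign
$(-1)^d$. The magic coefficients of $cP$ are nonnegative and the first
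one is $1$. Hence $L_P(ct)\ne0$ for $t<-1$. Taking $t=-(c+1)/c$, we see
that $(c+1)P$ has a lattice point in its relative interior.
\end{proof}

\subsection{A local decomposition}

Let $Y\subset\RR$ be a finite nonempty set, whose elements we call
\emph{nodes}. The divided difference of a function $g$ on $Y$ is
\[
g[Y]=\sum_{y\in Y}\frac{g(y)}{\prod_{x\in Y\setminus\{y\}}(y-x)}.
\]
If $m\in Y$ and $|Y|\ge2$, then cancelling a factor in each summand
gives
\begin{equation}\label{eq:removal}
\bigl((y-m)g(y)\bigr)[Y]=g[Y\setminus\{m\}].
\end{equation}
Let $\chi$ denote the indicator function of $(0,\infty)$.

Fix $1\le k\le n/2$, and put
\[
l=n-k,\qquad S=\{m\in\ZZ:-l<m<k,\ m\ne0\}.
\]
Thus $|S|=n-2$. For $J\subseteq S$, define the \emph{local term}
\begin{equation}\label{eq:tau}
\tau_c(J)=
\Bigl(\chi(y)\prod_{m\in J}\bigl((c-1)y+m\bigr)\Bigr)
\bigl[J\cup\{-l,k\}\bigr].
\end{equation}

\begin{Proposition}\label{prop:local}
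For every positive integer $c$,
\[
M_{c\Delta_{k,n}}(z)
=n\bigl(1+(c-1)z\bigr)\sum_{J\subseteq S}\tau_c(J)z^{|J|}.
\]
\end{Proposition}

\begin{proof}
Katzman's formula \cite{Katzman} states that
\begin{equation}\label{eq:katzman}
L_{\Delta_{k,n}}(t)
=\sum_{j=0}^{k-1}(-1)^j\binom nj\binom{(k-j)t+n-1-j}{n-1}.
\end{equation}
Let $Y=\{-l,-l+1,\ldots,k\}$. For $y=k-j$ we have
\[
\binom{(k-j)t+n-1-j}{n-1}
=\frac1{(n-1)!}\prod_{m=1-l}^{k-1}\bigl((t+1)y-m\bigr)
\]
and
\[
(-1)^j\binom nj=\frac{n!}{\prod_{x\in Y\setminus\{y\}}(y-x)}.
\]
As $j$ runs from $0$ to $k-1$, the number $y$ runs over the positive
elements of $Y$. Therefore
\[
L_{\Delta_{k,n}}(t)
=n\Bigl(\chi(y)\prod_{m=1-l}^{k-1}\bigl((t+1)y-m\bigr)\Bigr)[Y].
\]
Substitute $t=cz/(1-z)$ and multiply each of the $n-1$ factors by
$1-z$. The left-hand side becomes $M_{c\Delta_{k,n}}(z)$, and the
factor indexed by $m$ becomes
\[
(y-m)+z\bigl((c-1)y+m\bigr).
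\]
For $m=0$ this equals $(1+(c-1)z)y$. Expand the product of the other
factors, and let $J$ be the set of indices at which the second summand
is chosen. By \eqref{eq:removal}, the factor $y$ and the factors $y-m$
with $m\in S\setminus J$ delete the corresponding nodes from $Y$. What
remains is \eqref{eq:tau}.
\end{proof}

\section{Sums of exponential random variables}\label{sec:exp}

We need the following standard properties of log-concave densities.

\begin{Lemma}\label{lem:logconcave}
Let $X$ be a real random variable with a continuous log-concave density
$f$, mean $\mu$ and standard deviation $s$. Put $M=\max f$. Then:
\begin{enumerate}
\item $1/\sqrt{12}\le sM\le1$;
\item $\Prob(X\le\mu)\ge1/e$ and $\Prob(X\ge\mu)\ge1/e$;
\item $f(x)\ge M\min\{\Prob(X\le x),\Prob(X\ge x)\}$ for all $x\in\RR$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (2) and the upper bound in (1) are
\cite[Lemmas~5.4 and~5.5]{LovaszVempala}. The lower bound in (1) holds
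because, among densities bounded by $M$, the uniform density on an
interval of length $1/M$ has the least variance.

For (3), let $f(x_0)=M$. By symmetry we may assume that $x\ge x_0$,
and we may also assume that $\Prob(X\ge x)>0$. Log-concavity gives
$f(x+h)/f(x)\le f(x_0+h)/M$ for $h\ge0$. Integrating over $h$, we get
$\Prob(X\ge x)/f(x)\le1/M$.
\end{proof}

Let $E_0,E_1,\ldots$ be independent exponential random variables of
mean one. For real $\lambda\ne0$ and $\delta\ge0$, put
\[
\varphi_\lambda(v)=\frac1{1-\ii\lambda v},
\qquad
\psi_{\lambda,\delta}(v)=(1+\delta)\varphi_\lambda(v)-\delta
=\frac{1+\ii\delta\lambda v}{1-\ii\lambda v}.
\]
The function $\varphi_\lambda$ is the characteristic function of
$\lambda E_0$. The function $\psi_{\lambda,\delta}$ is the Fourier
transform of a signed measure with total mass one, first moment
$(1+\delta)\lambda$, and an atom of mass $-\delta$ at the origin.
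Convolution preserves log-concavity. Hence a linear combination of at
least two of the $E_j$ with nonzero coefficients has a log-concave
density. Its characteristic function is integrable, so this density is
continuous and is given by Fourier inversion.

From now on we fix
\[
\eps=\frac1{63}.
\]
The next lemma replaces each signed measure by the exponential
distribution with the same first moment. The point is that the error
bound does not grow with the number of factors.

\begin{Lemma}\label{lem:compare}
Let $N\ge1$, let $\lambda_0,\ldots,\lambda_N$ be real numbers with
$|\lambda_0|\ge\cdots\ge|\lambda_N|>0$, and let
$\delta_2,\ldots,\delta_N\in[0,\eps]$. Put
$\sigma=(\lambda_0^2+\cdots+\lambda_N^2)^{1/2}$, and let $f$ be the
density of
\[
\lambda_0E_0+\lambda_1E_1+\sum_{j=2}^N(1+\delta_j)\lambda_jE_j.
\]
Then
\[
\left|\frac1{2\pi}\int_\RR
\varphi_{\lambda_0}(v)\varphi_{\lambda_1}(v)
\prod_{j=2}^N\psi_{\lambda_j,\delta_j}(v)\,dv-f(0)\right|
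\le\frac{4\eps}{\sigma}.
\]
\end{Lemma}

\begin{proof}
For $N=1$ the left-hand side is zero, so assume that $N\ge2$. Put
\[
\kappa=0.49,\qquad
q_j=\frac{\lambda_j^2v^2}{1+\lambda_j^2v^2},\qquad
Q=\sum_{j=2}^Nq_j.
\]
We have
\[
|\psi_{\lambda_j,\delta_j}|^2=1-(1-\delta_j^2)q_j,
\qquad
|\varphi_{(1+\delta_j)\lambda_j}|^2\le1-q_j.
\]
Since $1-\eps^2\ge2\kappa$, both functions have modulus at most
$e^{-\kappa q_j}$. Their difference is
\[
\frac{\delta_j(1+\delta_j)\lambda_j^2v^2}
{(1-\ii\lambda_jv)(1-\ii(1+\delta_j)\lambda_jv)},
\]
which has modulus at most $\eps(1+\eps)q_j$. Replacing the factors one
at a time, and using $q_j\le1$, we obtain
\[
\Bigl|\prod_{j=2}^N\psi_{\lambda_j,\delta_j}
-\prod_{j=2}^N\varphi_{(1+\delta_j)\lambda_j}\Bigr|
\le\eps(1+\eps)\sum_{j=2}^Nq_je^{-\kappa(Q-q_j)}
\le\eps(1+\eps)e^\kappa Qe^{-\kappa Q}.
\]
By Fourier inversion, the quantity to be estimated is therefore at most
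\begin{equation}\label{eq:error}
\frac{\eps(1+\eps)e^\kappa}{2\pi}K,
\qquad\text{where}\qquad
K=\int_\RR|\varphi_{\lambda_0}\varphi_{\lambda_1}|\,Qe^{-\kappa Q}\,dv.
\end{equation}
Put $\Lambda=|\lambda_0|$ and
$T=(\lambda_2^2+\cdots+\lambda_N^2)^{1/2}$. We split the integral $K$
at $|v|=1/|\lambda_1|$.

Suppose first that $|v|\le1/|\lambda_1|$. Then
$T^2v^2/2\le Q\le T^2v^2$, so the integrand is at most
\[
\min\Bigl\{\frac1{\Lambda|v|},\,1\Bigr\}\,T^2v^2e^{-\kappa T^2v^2/2}.
\]
Integrating each of the two bounds over $\RR$, we find that this range
contributes at most
\[
\min\Bigl\{\frac2{\kappa\Lambda},\,\frac{\sqrt{2\pi}}{\kappa^{3/2}T}\Bigr\}
\le\min\Bigl\{\frac{4.1}{\Lambda},\,\frac{7.4}{T}\Bigr\}.
\]

Suppose next that $|v|\ge1/|\lambda_1|$. Since
$|\varphi_{\lambda_0}\varphi_{\lambda_1}|\le1/(\Lambda|\lambda_1|v^2)$,
the integral of $|\varphi_{\lambda_0}\varphi_{\lambda_1}|$ over this
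range is at most $2/\Lambda$. Also
$q_j\ge\lambda_j^2/(2\lambda_1^2)$, and hence $Q\ge T^2/(2\Lambda^2)$.
For all $x\ge0$ we have
\[
xe^{-\kappa x}\le\frac1{\kappa e}<0.8,
\qquad
x^{3/2}e^{-\kappa x}\le\Bigl(\frac3{2\kappa e}\Bigr)^{3/2}<1.2.
\]
Thus $Qe^{-\kappa Q}\le\min\{0.8,\,1.2\sqrt2\,\Lambda/T\}$, and this
range contributes at most $\min\{1.6/\Lambda,\,3.4/T\}$.

Altogether, $K\Lambda\le5.7$ and $KT\le10.8$. Since
$\sigma^2\le2\Lambda^2+T^2$, it follows that
\[
K^2\sigma^2\le2\cdot5.7^2+10.8^2<13.5^2.
\]
Finally, $13.5(1+\eps)e^\kappa/(2\pi)<4$, so \eqref{eq:error} gives
the assertion.
\end{proof}

\section{Positivity of the local terms}\label{sec:positivity}

\subsection{Centered signed convolutions}

Lemma~\ref{lem:compare} requires the two factors with the largest
parameters to be free of atoms. In our application two factors are free
of atoms, but only one of them is known to have a largest parameter.
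A geometric expansion closes this gap.

\begin{Proposition}\label{prop:centered}
Let $\lambda_0,\ldots,\lambda_N$ be real numbers with
$|\lambda_0|\ge\cdots\ge|\lambda_N|>0$, and let
$\delta_0,\ldots,\delta_N\in[0,\eps]$. Suppose that
$\delta_0=\delta_p=0$ for some $1\le p\le N$, and that
\begin{equation}\label{eq:centered}
\sum_{j=0}^N(1+\delta_j)\lambda_j=0.
\end{equation}
Then
\[
I:=\frac1{2\pi}\int_\RR\prod_{j=0}^N\psi_{\lambda_j,\delta_j}(v)\,dv>0.
\]
\end{Proposition}

\begin{proof}
Substitute
$\psi_{\lambda_r,\delta_r}=(1+\delta_r)\varphi_{\lambda_r}-\delta_r$
for $r=1,2,\ldots$, each time continuing with the second summand. The
process stops at $r=p$, and gives
\begin{equation}\label{eq:expand}
I=\sum_{r=1}^p(-1)^{r-1}\delta_1\cdots\delta_{r-1}(1+\delta_r)I_r,
\qquad
I_r=\frac1{2\pi}\int_\RR\varphi_{\lambda_0}\varphi_{\lambda_r}
\prod_{j>r}\psi_{\lambda_j,\delta_j}\,dv.
\end{equation}
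These integrals converge absolutely. They are real, because replacing
$v$ by $-v$ conjugates the integrands. Put
\[
X_r=\lambda_0E_0+\lambda_rE_r+\sum_{j>r}(1+\delta_j)\lambda_jE_j,
\qquad
\sigma_r=\Bigl(\lambda_0^2+\sum_{j\ge r}\lambda_j^2\Bigr)^{1/2},
\]
let $f_r$ be the density of $X_r$, and write $\sigma=\sigma_1$.
The standard deviation of $X_r$ lies between $\sigma_r$ and
$(1+\eps)\sigma_r$. Lemmas~\ref{lem:logconcave}(1) and
\ref{lem:compare} therefore give
\begin{equation}\label{eq:two-bounds}
\frac1{\sqrt{12}(1+\eps)\sigma_r}\le\max f_r\le\frac1{\sigma_r},
\qquad
|I_r-f_r(0)|\le\frac{4\eps}{\sigma_r}.
\end{equation}

We first bound $I_1$ from below. By \eqref{eq:centered}, the mean of
$X_1$ is $-\delta_1\lambda_1$, which has absolute value at most
$\eps\sigma$. Since $f_1\le1/\sigma$, Lemma~\ref{lem:logconcave}(2)
shows that $\Prob(X_1\le0)$ and $\Prob(X_1\ge0)$ are both at least
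$1/e-\eps$. By Lemma~\ref{lem:logconcave}(3) and \eqref{eq:two-bounds},
\[
\sigma I_1\ge\frac{1/e-\eps}{\sqrt{12}(1+\eps)}-4\eps>0.099-4\eps>0.
\]

For the other terms, note that
$\sigma^2\le\sigma_r^2+(r-1)\lambda_0^2\le r\sigma_r^2$. Hence
\[
\sigma|I_r|\le(1+4\eps)\sqrt r\le(1+4\eps)(\sqrt2)^{r-1}.
\]
The terms with $r\ge2$ in \eqref{eq:expand} thus have total absolute
value at most
\[
\frac{(1+\eps)(1+4\eps)}{\sigma}\cdot
\frac{\sqrt2\,\eps}{1-\sqrt2\,\eps}<\frac{2\eps}{\sigma}.
\]
We conclude that $\sigma I>0.099-6\eps>0$.
\end{proof}

\subsection{Divided differences with arbitrary nodes}

We now turn a divided difference into an integral along a vertical
line. The freedom to move this line is used to achieve the condition
\eqref{eq:centered}.

\begin{Theorem}\label{thm:nodes}
Let $a,b>0$, and let $J$ be a finite subset of $(-b,a)\setminus\{0\}$.
For every real number $c\ge64(a+b)/\min\{a,b\}$,
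\[
\Bigl(\chi(y)\prod_{x\in J}\bigl((c-1)y+x\bigr)\Bigr)
\bigl[J\cup\{-b,a\}\bigr]>0.
\]
\end{Theorem}

\begin{proof}
Denote the divided difference by $\tau$. It is the sum of the residues
of
\[
R(y)=\frac1{(y-a)(y+b)}\prod_{x\in J}\frac{(c-1)y+x}{y-x}
\]
at the positive nodes. Under the substitution $y=1/u$ we have
$R(y)\,dy=-F(u)\,du$, where
\[
F(u)=\frac1{(1-au)(1+bu)}\prod_{x\in J}\Bigl(\frac c{1-xu}-1\Bigr).
\]
The positive poles of $F$ lie in $[1/a,\infty)$, the other poles lie in
$(-\infty,-1/b]$, and $F(u)=O(|u|^{-2})$ at infinity. Closing the
contour to the right, we obtain
\begin{equation}\label{eq:line}
\tau=\frac1{2\pi}\int_\RR F(w+\ii v)\,dv
\qquad\text{for every } w\in(-1/b,1/a).
\end{equation}

Fix such a $w$. For $x\in[-b,a]$ we have
\[
0<1-xw\le\frac{a+b}{\min\{a,b\}}\le\frac c{64}.
\]
Define
\[
\lambda(x)=\frac x{1-xw}\quad(x\in[-b,a]),
\qquad
\delta(x)=\frac{1-xw}{c-(1-xw)}\quad(x\in J),
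\]
and put $\delta(a)=\delta(-b)=0$. Then $0<\delta(x)\le\eps$ for
$x\in J$. For $u=w+\ii v$, a direct calculation gives
\[
\frac1{1-xu}=\frac{\varphi_{\lambda(x)}(v)}{1-xw}\quad(x\in\{-b,a\}),
\qquad
\frac c{1-xu}-1=\frac{\psi_{\lambda(x),\delta(x)}(v)}{\delta(x)}
\quad(x\in J).
\]
By \eqref{eq:line}, $\tau$ is therefore a positive multiple of
\begin{equation}\label{eq:tilted}
\int_\RR\prod_{x\in J\cup\{-b,a\}}\psi_{\lambda(x),\delta(x)}(v)\,dv.
\end{equation}

It remains to choose $w$. The sum
\[
\lambda(a)+\lambda(-b)+\sum_{x\in J}(1+\delta(x))\lambda(x)
\]
is a continuous function of $w\in(-1/b,1/a)$. The terms indexed by $J$
are bounded, since $J$ is a finite subset of the open interval
$(-b,a)$. Hence the sum tends to $+\infty$ as $w\to1/a$ and to
$-\infty$ as $w\to-1/b$. Choose $w$ so that it vanishes.

The function $\lambda$ is increasing on $[-b,a]$, so $|\lambda|$
attains its maximum at an endpoint, where $\delta$ is zero. List the
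nodes in order of decreasing $|\lambda|$, starting with this endpoint.
The other endpoint supplies the index $p$ in
Proposition~\ref{prop:centered}. That proposition shows that
\eqref{eq:tilted} is positive.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Hypersimplices}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:real}]
Apply Theorem~\ref{thm:nodes} with $a=k$ and $b=l=n-k$. Since $k\le l$,
we get $\tau_c(J)>0$ for all $J\subseteq S$ whenever $c\ge64n/k$.
By Proposition~\ref{prop:local}, all $n$ magic coefficients of
$c\Delta_{k,n}$ are then positive. This proves the upper bound, and
Corollary~\ref{cor:real} follows from Br\"and\'en's theorem.

A lattice point in the relative interior of $t\Delta_{k,n}$ has $n$
positive coordinates with sum $kt$. Hence
$\codeg(\Delta_{k,n})\ge\lceil n/k\rceil$, and Lemma~\ref{lem:lower}
gives the lower bound.
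\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:konoike}]
Put $j=n/2-k$, and suppose that $j,k\ge256$. Then
\[
\frac{64n}k=128+\frac{128j}k\le128+\frac j2\le j
\le\lfloor n/2\rfloor-k+1.
\]
The last expression is an integer, so Theorem~\ref{thm:main} gives the
claim in this range.

For $(k,n)=(3,10)$, formula \eqref{eq:katzman} gives
\[
\begin{aligned}
9!\,M_{3\Delta_{3,10}}(z)
&=\prod_{i=1}^9\bigl(i+(9-i)z\bigr)
-10\prod_{i=0}^8\bigl(i+(6-i)z\bigr)
+45\prod_{i=-1}^7\bigl(i+(3-i)z\bigr)\\
&=362880+2873664z+16234128z^2+47753712z^3+84146796z^4\\
&\qquad+91046052z^5+39207888z^6+5549904z^7+354240z^8.
\end{aligned}
\]
Together with the lower bound in Theorem~\ref{thm:main}, this shows
that $\mind(\Delta_{3,10})=3$. The formula in Question~\ref{q:konoike}
gives $4$.
\end{proof}

\subsection{Minkowski sums of tetrahedra}

For a nonempty finite set $I$, write $\Delta_I=\conv(e_i:i\in I)$.
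We use Postnikov's formula \cite[Theorem~11.3]{Postnikov} in the form
given in \cite[Equation~(6)]{LiuLiuYanZhang}. Let
$P=\Delta_{I_1}+\cdots+\Delta_{I_m}$, and put
$\rho(U)=|\bigcup_{j\in U}I_j|-1$ for nonempty
$U\subseteq\{1,\ldots,m\}$. Then
\begin{equation}\label{eq:postnikov}
L_P(t)=\sum_{\nu\in D}\prod_{j=1}^m\binom{t+\nu_j-1}{\nu_j},
\end{equation}
where $D$ is the set of $\nu\in\ZZ_{\ge0}^m$ such that
$\sum_{j\in U}\nu_j\le\rho(U)$ for all nonempty $U$.

\begin{Proposition}\label{prop:top}
Let $d\ge3$. The last two magic coefficients $(a_{d-1},a_d)$ are
\[
\Bigl(\frac{d(5-d)}6,\ 0\Bigr)\ \text{ for } A_d,
\qquad
\Bigl(1+\frac{(d^2-1)(8-d)}{12},\ 1\Bigr)\ \text{ for } B_d.
\]
\end{Proposition}

\begin{proof}
Both polytopes have dimension $d$. Replacing the vertex $0$ of each
summand of $A_d$ by a new unit vector $e_0$ gives a lattice equivalent
polytope. Hence \eqref{eq:postnikov} applies to $A_d$ with $m=d$, and
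to $B_d$ with $m=d+1$. If $U$ is a nonempty proper subset of
$\ZZ/m\ZZ$, then $U\cup(U+1)$ is strictly larger than $U$. In both
cases it follows that
\[
\rho(\{j\})=3,\qquad \min\{d,|U|+2\}\le\rho(U)\le d.
\]
Consequently, a vector $\nu\in\ZZ_{\ge0}^m$ with at most one entry
greater than $1$ belongs to $D$ if and only if its entries are at most
$3$ and their sum is at most $d$.

We compute modulo $(t+1)^2$, where
$L_P(t)\equiv a_dt^d+a_{d-1}t^{d-1}(t+1)$. For $r\ge2$,
\[
\binom{t+r-1}{r}\equiv-\frac{t+1}{r(r-1)}.
\]
Thus vectors with two entries greater than $1$ do not contribute.
The vectors with entries in $\{0,1\}$ contribute
$\sum_{i=0}^d\binom mit^i$. This equals $(t+1)^d$ if $m=d$, and
$\sum_{i=0}^dt^i(t+1)^{d-i}$ if $m=d+1$. In either case it is congruent
to
\[
(m-d)\bigl(t^d+t^{d-1}(t+1)\bigr).
\]
The vectors whose only entry greater than $1$ is $r\in\{2,3\}$
contribute
\[
-\frac{m(t+1)}{r(r-1)}\sum_{i=0}^{d-r}(-1)^i\binom{m-1}{i}
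\equiv\frac{(-1)^rm}{r(r-1)}\binom{m-2}{d-r}t^{d-1}(t+1).
\]
Therefore $a_d=m-d$ and
\[
a_{d-1}=m-d+\frac m2\binom{m-2}{d-2}-\frac m6\binom{m-2}{d-3}.
\]
Setting $m=d$ and $m=d+1$ gives the stated values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sums}]
Choosing $e_j$ in the $j$-th summand shows that $\mathbf 1\in A_d$.
For $B_d$ we have $a_d=1$, so its relative interior contains a lattice
point. By Proposition~\ref{prop:top}, the coefficient $a_{d-1}$ is
negative for $A_d$ when $d\ge6$, and for $B_d$ when $d\ge9$.
\end{proof}

Liu, Liu, Yan and Zhang \cite[Corollary~2.7]{LiuLiuYanZhang} proved,
under a matching hypothesis, that $\sum_jy_j\Delta_{I_j}$ is magic
positive if the $y_j$ are positive integers with $y_j\ge|I_j|-2$.
The sets $I_j=\{0,j,j+1,j+2\}$ defining $A_d$ satisfy their hypothesis,
since they have a system of distinct representatives avoiding any
prescribed element. Hence $|I_j|-2$ cannot be replaced by $|I_j|-3$ in
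their result.

\subsection{Further questions}\label{sec:questions}

The first summand of \eqref{eq:katzman} is $\binom{kt+n-1}{n-1}$.
After replacing $t$ by $ct$, it is magic positive exactly when
$ck\ge n-1$. The same threshold is consistent with the cases $k=1,2$
in \cite{Konoike}, with the case $n=2k$ in \cite{OhsugiTsuchiya}, and
with the value of $\mind(\Delta_{3,10})$ found above.

\begin{Question}
Is $\mind(\Delta_{k,n})=\lceil(n-1)/k\rceil$ for all $1\le k\le n/2$?
\end{Question}

A proof would have to combine several local terms, because at this
threshold they can be negative. For instance, when $k=4$ and $n=8$,
formula \eqref{eq:tau} gives $\tau_2(\{-1,2,3\})=-31/2520$, although
$2\Delta_{4,8}$ is magic positive.

\end{document}
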